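\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
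\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mv}{\mathrm{mv}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title[A Direct Proof of Virtual Localization]{A Direct Proof of Virtual
Torus Localization for Almost Perfect Obstruction Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiem and Savvas proved a torus localization formula for the virtual
structure sheaf of an almost perfect obstruction theory, together with a
cosection localized version. We derive both from one computation of Tor
sheaves on the ordinary deformation to the normal cone, made global by
d\'evissage. The proof needs no double deformation space, virtual pullback
or higher $K$-theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Virtual fundamental classes \cite{LT,BF} and their $K$-theoretic
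refinements, virtual structure sheaves \cite{BF,Lee}, extract enumerative
invariants from singular moduli spaces. Torus localization \cite{GP,Qu} is
the principal tool for computing these invariants.

Some moduli stacks in Donaldson-Thomas theory are known to carry perfect
obstruction theories only \'etale locally. To treat them, Kiem and Savvas
\cite{KS1} introduced almost perfect obstruction theories, which determine a
cone $\fc$ in an obstruction sheaf $\Ob_X$ and a class
$[\cO_X^\vir]=0^![\cO_\fc]$. Suppose that $T=\bC^*$ acts on $X$ with fixed
locus $\iota\colon F\to X$, and that the virtual normal bundle has a global
resolution $N^\vir=[N_0\to N_1]$. They proved in \cite[Theorem~5.13]{KS2}
that
\begin{equation}\label{formula}
[\cO_X^\vir]=\iota_*\frac{[\cO_F^\vir]}{e(N^\vir)}
\ \in K_0^T(X)\otimes_{\bQ[t,t^{-1}]}\bQ(t),
\end{equation}
and in \cite[Theorem~6.1]{KS2} that the same holds for the classes localized
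by an invariant cosection.

Their proof adapts the method of Chang-Kiem-Li \cite{CKL} and Qu \cite{Qu}.
It develops pullbacks and pushforwards for sheaf stacks, enlarges the
obstruction theory of $F$ so that $\iota$ has a virtual pullback, and proves
functoriality of this pullback on the double deformation space of
\cite{KKP}. Higher $K$-theory is used to invert $\iota_*$, and a cosection
calls for a further cone reduction on the double deformation space. The
later proofs of virtual localization in \cite{AKLPR}, by functoriality of
Gysin maps, and in \cite{Zhao}, by derived blowups, start from a global
obstruction theory or derived structure, which is not available here.

\medskip

This paper gives a single, more elementary proof of both formulas
(Theorem~\ref{main}). Locally, $X$ lies in a representation $A$ of $T$.
Although $F\subset X$ may be badly behaved, $A^T\subset A$ is a linear
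subspace, so we restrict to $A^T$. The derived restriction of the
deformation space of $X\subset A$ is the deformation space of
$F\subset A^T$, up to torsion in the deformation parameter. Torsion
contributes nothing to the class of the special fiber. Hence
\begin{equation}\label{idea}
\sum_i(-1)^i[\Tor_i^{\cO_A}(\cO_{C_{X/A}},\cO_{A^T})]=[\cO_{C_{F/A^T}}].
\end{equation}
On the other hand, $[\cO_\fc]$ is a $\bQ(t)$-linear combination of sheaves
lying over $F$, and on these, derived restriction is multiplication by
$e(N_0)$. Applying $0^!$ gives \eqref{formula}.

The sheaves in \eqref{idea} depend on the embedding, and we do not try to
glue them. We show that they have finite filtrations for which the Koszul
homology of each quotient glues. By d\'evissage, this is enough. Moreover,
every relation used is supported on the cone of $X$ itself, so the argument
applies unchanged in the presence of a cosection.

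\medskip

Several ingredients have earlier sources. Working in a smooth ambient space
is the original approach of Graber and Pandharipande \cite{GP}, who needed a
global one. Identity \eqref{idea} is a sheaf-theoretic form of the
compatibility of specialization with Gysin maps \cite[\S10.1]{Ful}. The
concentration argument is in the style of Thomason \cite{Tho}, and it is
combined with a self-intersection formula as in \cite{CKL,KS2}. Gluing by
common roofs comes from \cite{KS1}. We handle cosections with the
$2$-periodic Koszul complexes of Polishchuk-Vaintrob \cite{PV} and Chiodo
\cite{Chi}, following Oh and Sreedhar \cite{OS}. No result of \cite{KS2} is
used.

\subsection*{Layout of the paper}
In \S\ref{background} we define the terms of the formula. In
\S\ref{models} we construct the local embeddings and the Grothendieck group
in which \eqref{idea} holds. The theorem is proved in \S\ref{localization}.
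The Appendix, which is not needed for \eqref{formula}, identifies our
cosection localized class with that of \cite{KS2}.

\subsection*{Notation and conventions}
Throughout, $X$ is a separated Deligne-Mumford stack of finite type over
$\bC$ with a $T$-action. \emph{All morphisms, \'etale covers, sheaves and
bundles are $T$-equivariant.} Vector bundles on affine schemes are then
projective objects. Every closed point of a quasi-separated algebraic space
locally of finite type with a $T$-action has an equivariant affine \'etale
neighborhood \cite[Theorem~4.1]{AHR}.

The ideal $I$ of $F$ is generated, on each affine \'etale $U\to X$, by the
functions of nonzero weight. We put $F_U=F\times_XU$, and $\bL$ denotes the
truncated cotangent complex. Grothendieck groups have rational coefficients,
$t$ is the character of weight one, and
$e(N)=\sum(-1)^i[\wedge^iN^\vee]$.

\emph{D\'evissage} is the following fact \cite[\S5, Theorem~4]{Qui}. If a
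full subcategory of an abelian category is closed under subquotients and
finite direct sums, then the objects having a finite filtration with
quotients in it form a Serre subcategory with the same $K_0$.

\section{Almost Perfect Obstruction Theories and Gysin Maps}
\label{background}

This section sets up the virtual structure sheaves of $X$ and $F$ and the
hypothesis on the virtual normal bundle.

\subsection{The obstruction sheaf and its cone}

\begin{defi}[Almost perfect obstruction theory \cite{KS1,KS2}]\label{apot}
An \emph{almost perfect obstruction theory} on $X$ consists of an \'etale
cover by schemes $X_\alpha$, perfect obstruction theories
$\phi_\alpha\colon E_\alpha\to\bL_{X_\alpha}$, and a coherent sheaf $\Ob_X$
with isomorphisms $\Ob_X|_{X_\alpha}\cong h^1(E_\alpha^\vee)$. It is
required that, \'etale locally on $X_\alpha\times_XX_\beta$, there exist
isomorphisms $E_\alpha\cong E_\beta$ over $\bL$ inducing the identity of
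$\Ob_X$. They need not satisfy a cocycle condition.
\end{defi}

A \emph{chart} $(U,V)$ is an affine \'etale $U\to X$ with a surjection
$V\to\Ob_X|_U$ from a vector bundle. A morphism $(U,V)\to(U',V')$ is an
$X$-morphism $U\to U'$ with a surjection $g\colon V\to V'|_U$ over $\Ob_X$.
A \emph{sheaf on $\Ob_X$} is a coherent sheaf on the total space $V$ of each
chart, together with pullback isomorphisms for all morphisms, compatible
with composition. These sheaves form an abelian category.

Let $U\to X_\alpha$ be \'etale and let $U\subset A$ be a closed embedding in
a smooth scheme, with ideal $J$. A \emph{presentation} is a representative
of $\phi_\alpha|_U$ of the form
\begin{equation}\label{pres}
(s,1)\colon[V^\vee\xrightarrow{\partial^\vee}\Omega_A|_U]
\longrightarrow[J/J^2\xrightarrow{d}\Omega_A|_U]
\end{equation}
with $V$ a vector bundle. For a map of this form, being an obstruction
theory means that $s$ is surjective. The cokernel of
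$\partial\colon T_A|_U\to V$ is $\Ob_X|_U$. The cone $\fc\subset\Ob_X$ of
\cite[Theorem~3.4]{KS1} is a family of closed subschemes $C\subset V$, one
for each chart and compatible with pullback. For a presentation, $C$ is the
normal cone $C_{U/A}$, embedded by $s$. The sheaves $\cO_C$ form a sheaf
$\cO_\fc$ on $\Ob_X$.

\subsection{The Gysin map}\label{gysin}

We prove the following descent statement because its proof will be used
again in \S\ref{models}.

\begin{lem}\label{descent}
Suppose that $H$ assigns a coherent sheaf on $U$ to each chart $(U,V)$, and
a pullback isomorphism to each morphism, compatibly with composition. Then
these sheaves glue canonically to a sheaf on $X$.
\end{lem}

\begin{proof}
We first show that two morphisms $g_1,g_2\colon V\to V'$ over the same map
$U\to U'$ have $H(g_1)=H(g_2)$. Choose a map of bundles
$\partial'\colon P\to V'$ with image $\ker(V'\to\Ob_X)$, and write
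$g_2-g_1=\partial'k$. Let $\pi\colon V\oplus P\to V$ and
$\pi'\colon V'\oplus P\to V'$ be the projections, and put
\[
g_i^+=g_i\oplus1_P,\qquad b(v',p)=v'+\partial'p,\qquad
\theta(v,p)=(v,p+kv).
\]
All of these are morphisms of charts, and
\begin{equation}\label{three}
\pi\theta=\pi,\qquad bg_1^+\theta=bg_2^+,\qquad\pi'g_i^+=g_i\pi.
\end{equation}
These identities give in turn $H(\theta)=1$, $H(g_1^+)=H(g_2^+)$ and
$H(g_1)=H(g_2)$.

Two charts have a \emph{common roof}, that is, a chart over the overlap of
their bases which maps to both: take a bundle surjecting onto
$V\times_{\Ob_X}V'$. A roof identifies the two sheaves on the overlap.
Passing to a roof of two roofs and using the first paragraph, we see that
the identification does not depend on the roof. The cocycle condition
follows by taking a common roof of three charts.
\end{proof}

Fix an invariant cosection $\sigma\colon\Ob_X\to\cO_X$ with zero locus
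$X(\sigma)$. \emph{For \eqref{formula}, take $\sigma=0$ everywhere.} On a
chart, $\sigma$ is a section of $V^\vee$, and we write $w$ for the
corresponding linear function on $V$. By Kiem and Li's cone reduction
\cite[\S4]{KL1}, on which the definition of the localized class rests, $w$
is nilpotent on $C$.

For a coherent sheaf $\cA$ on $V$ with $w\cA=0$, consider the $2$-periodic
complex
\begin{equation}\label{koszul}
\bigl(\wedge^\bullet V^\vee\otimes\cA,\ \
d_{\mathrm{Kos}}+\sigma\wedge\bigr),
\end{equation}
where $d_{\mathrm{Kos}}$ is contraction with the tautological section. Let
$H^\pm(\cA)$ be its even and odd homology. Wedging with $\ell\in V^\vee$ is
a null-homotopy for the function $\ell$, and contracting with $v\in V$ is
one for $\sigma(v)$. So $H^\pm(\cA)$ are coherent sheaves on
$U\times_XX(\sigma)$.

Pullback along a morphism of charts with kernel $V''$ induces an isomorphism
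on $H^\pm$. Indeed, after a splitting, it tensors \eqref{koszul} with the
Koszul complex $\wedge^\bullet(V'')^\vee\otimes\Sym(V'')^\vee$, which is
homotopy equivalent to $\cO_U$. By Lemma~\ref{descent}, a sheaf $\cA$ on
$\Ob_X$ killed by $w$ thus has a class
\[
\gamma[\cA]=[H^+(\cA)]-[H^-(\cA)]\in K_0^T(X(\sigma)).
\]
The periodic long exact sequence shows that $\gamma$ is additive. By
d\'evissage it extends to the sheaves on which $w$ is nilpotent.

\begin{defi}[Virtual structure sheaf]\label{vss}
We put $[\cO_{X,\loc}^\vir]=\gamma[\cO_\fc]\in K_0^T(X(\sigma))$.
\end{defi}

When $\sigma=0$, the map $\gamma$ is the alternating sum of the Koszul
homology sheaves. This is the definition of $0^!$ in \cite{KS1}, so we
obtain $[\cO_X^\vir]$. For general $\sigma$, we obtain the class of
\cite{KS2} by Proposition~\ref{compare}.

\subsection{The fixed locus}\label{fixed}

Let $\bar J$ be the ideal of $F_U=U\cap A^T$ in $A^T$. The surjection
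$V^\vee\to J/J^2\to\bar J/\bar J^2$ factors through $V^\vee|_{F_U}^\fix$.
Hence the fixed parts of the $\phi_\alpha$ are perfect obstruction theories,
with cones $C_{F_U/A^T}\subset V|_{F_U}^\fix$. With the fixed parts of the
isomorphisms in Definition~\ref{apot}, they form an almost perfect
obstruction theory on $F$, whose obstruction sheaf is $\Ob_X|_F^\fix$.
Restricting $\sigma$ to it, we get $[\cO_{F,\loc}^\vir]\in K_0^T(F(\sigma))$,
where $F(\sigma)=F\cap X(\sigma)$.

\begin{assum}[Global resolution]\label{assum}
There are a complex $N^\vir=[N_0\xrightarrow{\delta}N_1]$ of vector bundles
on $F$ with nonzero weights, and isomorphisms of $N^\vir$ with the moving
part of $E_\alpha^\vee$ over each $F\times_XX_\alpha$, such that the induced
identifications of cokernels are the restrictions of global isomorphisms
\[
\mu\colon\coker\delta\to\Ob_X|_F^\mv,\qquad
\nu\colon\coker\delta^\vee\to\Omega_X|_F^\mv=I/I^2.
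\]
\end{assum}

\begin{rmk}
This is \cite[Assumption~5.3]{KS2} as it is used in that paper. Only $\mu$
is named there, but $\nu$ is what gives the global embedding
$C_{F/X}\subset N_0$ in \cite[\S5.4]{KS2}. Without $\nu$ the formula is
false. Let $T$ scale the total space $X$ of $L=\cO_{\bP^1}(1)$, let
$E_\alpha=\Omega_{X_\alpha}$ on the two standard affine opens, and take
$N_1=0$ and $N_0$ the trivial line bundle with the weight of $L$.
Restricting \eqref{formula} to the zero section would give $e(N_0)=e(L)$,
that is, $[\cO]=[\cO(-1)]$ in $K_0(\bP^1)$.
\end{rmk}

We have $K_0^T(F(\sigma))=K_0(F(\sigma))[t,t^{-1}]$. On each connected
component, the leading coefficient of $e(N_0)$ is a line bundle up to sign,
so multiplication by $e(N_0)$ is injective. As usual, $y/e(N^\vir)$ denotes
the solution $\xi$, necessarily unique, of $e(N_0)\xi=e(N_1)y$ over
$\bQ(t)$.

\section{Local Models along the Fixed Locus}\label{models}

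In this section, we embed $X$ locally in representations whose moving part
is $N_0$, and we extend $\gamma$ to certain sheaves that depend on the
embedding.

\subsection{Models and common roofs}

We work with germs along $F_U$. Precisely, the coordinate rings of $U$ and
of its ambient space are localized at the invariant functions equal to $1$
on $F_U$. An invariant closed subset missing $F_U$ is then empty: write $1$
as a sum of elements of the two ideals and take weight zero parts. So
surjectivity and smoothness can be tested along $F_U$.

\begin{defi}[Model]\label{model}
A \emph{model} is a chart $(U,V)$ given by a presentation \eqref{pres} in
which $A$ is a representation of $T$, together with an isomorphism of
complexes
\[
[N_0\to N_1]|_{F_U}\cong[T_A\xrightarrow{\partial}V]|_{F_U}^\mv
\]
inducing $\mu$ and $\nu$. A \emph{morphism of models} is a morphism of
charts $g$ with a smooth map $f\colon A\to A'$ extending $U\to U'$, such
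that
\begin{equation}\label{morphism}
s\circ g^\vee=f^*\circ s'\qquad\text{and}\qquad g|_{N_1}=1.
\end{equation}
\end{defi}

The conormal bundle of $A^T\subset A$ restricts to $N_0^\vee$ on $F_U$. Let
$a$ be the endomorphism of $N_0^\vee|_{F_U}$ induced by $f^*$, and let
$N'=\operatorname{im}\delta^\vee$. Differentiating \eqref{morphism} gives
$a\delta^\vee=\delta^\vee$. Also, $a$ induces the identity on
$N_0^\vee/N'=I/I^2$. Thus
\begin{equation}\label{unip}
(a-1)N_0^\vee\subset N',\qquad(a-1)N'=0.
\end{equation}
In particular $a$ is invertible, and $f^{-1}(A'^T)=A^T$ as schemes by
Nakayama's lemma. This reasoning uses neither the smoothness of $f$ nor the
surjectivity of $g$.

\begin{lem}\label{roof}
Let $Y$ be a scheme \'etale over $X$, with $X$-morphisms to the bases of
finitely many models (possibly none). Every closed fixed point of $Y$ has an
\'etale neighborhood $U\to Y$ which is the base of a model with morphisms to
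all the given ones, lying over the given maps.
\end{lem}

\begin{proof}
Choose a neighborhood $U=\Spec B$ over some $X_\alpha$, on which the
relevant isomorphisms of Definition~\ref{apot} exist and $N_0^\vee|_{F_U}$
has a homogeneous basis $e_i$. Projectivity gives the following fact.
\begin{itemize}
\item[$(*)$] A morphism in the derived category between complexes in degrees
$[-1,0]$, whose source consists of vector bundles, is represented by a chain
map, unique up to homotopy. Its degree $0$ component can be any prescribed
lift of the map on $h^0$.
\end{itemize}

\emph{The embedding.} Lift $\nu(e_i)$ to homogeneous elements $x_i\in I$.
Choose a list $z_j$ of generators of the invariant ring $B_0$ which includes
the pullbacks of the weight zero coordinates of each given model. These
functions define a map $U\to A=\Spec\bC[z,x]$, and $B=B_0[x]+I^k$ for all
$k$.

Fix finitely many homogeneous generators of nonzero weight for the
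$B_0$-algebra $B$. By Dickson's lemma, only finitely many nonconstant
monomials of weight $n$ in them are minimal under divisibility. Hence the
weight space $B_n$ is finite over $B_0$, and $(I^k)_n\subset I_0B_n$ for
large $k$. Nakayama's lemma gives $B=B_0[x]$ after localizing at $1+I_0$. So
$U\to A$ is a closed embedding of germs.

\emph{The model.} Lift the surjection $\Omega_A|_U\to h^0(E_\alpha|_U)$ to a
map $\Omega_A|_U\to E_\alpha|_U$. Its cone has amplitude $[-1,0]$ and
$h^0=0$, so it is $V^\vee[1]$ for a vector bundle $V$. Now $(*)$ gives a
presentation. By $(*)$ again, the dual of the isomorphism in
Assumption~\ref{assum} is represented by a chain map with $e_i\mapsto dx_i$.
This quasi-isomorphism is bijective in degree $0$, hence also in degree
$-1$. We have constructed a model.

\emph{The morphisms.} Denote one of the given models by primes. Extend
$U\to U'$ to $f\colon A\to A'$, taking for $f^*z'_j$ the corresponding
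coordinates of $A$. By $(*)$, the isomorphism of obstruction theories is
represented by a chain map $(g^\vee,f^*)$, and $(sg^\vee,f^*)$ is homotopic
to $(f^*s',f^*)$. The homotopy $\Omega_{A'}|_U\to J/J^2$ is killed by $d$.
Lift it to $\kappa\colon\Omega_{A'}|_U\to V^\vee$ and replace $g$ by
$g+\partial'\kappa^\vee$. Then $sg^\vee=f^*s'$, and $g$ still lies over
$\Ob_X$.

As $g$ induces the identity on $\coker\delta$, we have $1-g|_{N_1}=\delta k$
for some $k\colon N_1\to N_0$ over $F_U$. Lift $k^\vee$ to a map
$\lambda\colon\Omega_{A'}|_U\to V^\vee$ killing the $dz'_j$. Replace $g$ by
$g+\partial'\lambda^\vee$, and add to each $f^*x'_i$ a homogeneous lift to
$J$ of $s\lambda(dx'_i)$. By Taylor's formula this preserves
$sg^\vee=f^*s'$, so both conditions \eqref{morphism} now hold.

Along $F_U$, the fixed part of $df$ is a coordinate projection and the
moving part is invertible by \eqref{unip}. So $f$ is smooth. Finally, $g$ is
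surjective because $g\partial=\partial'df$ and $g$ lies over $\Ob_X$.
\end{proof}

\subsection{Sheaves on the deformation spaces}\label{systems}

Each model has a deformation to the normal cone
\[
M=\Spec\cO_A[u,u^{-1}J],
\]
where $u$ has weight zero. It is flat over the $u$-line, with fiber $C$ at
$u=0$ and fiber $A$ elsewhere. A morphism of models induces a map $M\to M'$.
On the fibers this is either $f$ or a base change of $V\to V'$, so it is
flat by the fiberwise criterion.

A \emph{system} is a coherent sheaf on $M$ for each model, together with
pullback isomorphisms for all morphisms, compatible with composition. By
flatness, systems form an abelian category. The sheaves $\cO_M$ form a
system. So does any $\cO_\fc$-module on $\Ob_X$, and
$\cO_M/u\cO_M=\cO_\fc$.

Fix finitely many models covering $F$. A system supported on the subsets
$C|_{F_U}$ is zero as soon as it vanishes on these models, by
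Lemma~\ref{roof} and because $C\to C'|_U$ is surjective. This allows us to
choose the exponents in \S\ref{localization} independently of the model.

\begin{defi}[Unipotent system]
A system is \emph{rigid} if it consists of sheaves on the schemes $C|_{F_U}$
killed by $w$, and the isomorphism attached to a morphism depends only on
the induced map $V|_{F_U}\to V'|_{F_{U'}}$. It is \emph{unipotent} if it has
a finite filtration with rigid quotients.
\end{defi}

Rigid systems are closed under subquotients and finite direct sums. So the
unipotent systems form a Serre subcategory $\sU$, and d\'evissage applies.

\begin{prop}\label{gammaF}
For a rigid system $\cA$, the sheaves $H^\pm(\cA)$ glue on $F(\sigma)$.
Consequently $[\cA]\mapsto[H^+(\cA)]-[H^-(\cA)]$ extends to a homomorphism
\[
\gamma_F\colon K_0(\sU)\longrightarrow K_0^T(F(\sigma)).
\]
\end{prop}

\begin{proof}
We repeat the proof of Lemma~\ref{descent}. Morphisms of models act on
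$H^\pm(\cA)$ by isomorphisms (\S\ref{gysin}), and Lemma~\ref{roof} supplies
roofs \'etale locally. By rigidity, it remains to realize the maps in
\eqref{three} by morphisms of models, so that the three identities hold over
$F_U$.

Let $(f_1,g_1)$ and $(f_2,g_2)$ be the two morphisms. Take for $P$ the
vector space $A'^T$, viewed as a trivial subbundle of $T_{A'}$. Since $g_1$
and $g_2$ agree on $N_1$, there is a map $k\colon V\to P$ with
$g_2-g_1=\partial'k$ over $F_U$. Replacing $A,V$ by $A\times P,V\oplus P$,
with $U$ embedded in $A\times0$, gives a new model, and likewise for
$A',V'$.

The maps $\pi,\pi'$ are now realized by the projections, $g_i^+$ by
$f_i\times1_P$, and $b$ by the addition $A'\times P\to A'$. The map $\theta$
is realized by $(y,p)\mapsto(y,p+\tilde k(y))$, where the components of
$\tilde k$ are invariant lifts to $J$ of the components of
$s\circ k^\vee$.
\end{proof}

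\section{Virtual Torus Localization}\label{localization}

Let $\sS$ be the abelian category of subquotients of the sheaves
$G\otimes\cO_\fc$ on $\Ob_X$, where $G$ is coherent on $X$. Let
$\sS_F\subset\sS$ consist of the objects killed by $w$ for which $G$ can be
taken to be a sheaf on $F$. An object $\cA$ of $\sS_F$ is a subquotient of
the rigid system $G\otimes\cO_\fc/(w)$, so it is rigid. By construction,
\begin{equation}\label{push}
\gamma[\cA]=\iota_*\gamma_F[\cA]\qquad\text{for }\cA\in\sS_F,
\end{equation}
where $\iota$ also denotes the inclusion $F(\sigma)\to X(\sigma)$. The proof
of the formula has three steps.
\begin{enumerate}
\item (Proposition~\ref{conc}) $\sS_F$ spans $K_0(\sS)$ over $\bQ(t)$.
\item (Proposition~\ref{self}) Derived restriction to $A^T$ is defined on
$K_0(\sS)$, and on $\sS_F$ it is multiplication by $e(N_0)$.
\item (Proposition~\ref{cone}) It takes the cone of $X$ to the cone of $F$.
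\end{enumerate}

\subsection{Concentration on the cone}

\begin{prop}\label{conc}
An object of $\sS$ supported over $F$ has a finite filtration with quotients
in $\sS_F$. The classes of objects of $\sS_F$ span
$K_0(\sS)\otimes_{\bQ[t,t^{-1}]}\bQ(t)$.
\end{prop}

\begin{proof}
Let $\cB\subset\cZ\subset\cP=G\otimes\cO_\fc$, with $\cZ/\cB$ supported over
$F$. The Artin-Rees lemma, applied on finitely many charts covering $X$,
gives $\cZ\cap I^n\cP\subset\cB$ for large $n$. So the $I$-adic filtration
of $\cP$ induces a finite filtration of $\cZ/\cB$, whose quotients are
subquotients of the sheaves $(I^jG/I^{j+1}G)\otimes\cO_\fc$. Refining it by
powers of $w$ proves the first claim.

For the second, we use Noetherian induction on a reduced invariant closed
substack $Z\subset X$ over which $\cA\in\sS$ is supported. After filtering,
we may assume that the ideal of $Z$ kills $\cA$. If $Z\subset F$, the first
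claim applies. Otherwise, some nonempty affine \'etale $W\to Z$ carries a
homogeneous unit of nonzero weight. This separated \'etale map is finite
over the nonempty invariant open $Z^\circ$ where its fibers have the largest
cardinality. The norm of the unit is a unit $c$ on $Z^\circ$, of some weight
$k\ne0$.

Let $\Gamma\subset\cA\oplus t^k\cA$ be the subsheaf of pairs $(a_1,a_2)$
with $a_1=ca_2$ over $Z^\circ$. It belongs to $\sS$, and both of its
projections are isomorphisms over $Z^\circ$. Thus $(1-t^k)[\cA]$ is a
combination of their kernels and cokernels, which are supported over
$Z\setminus Z^\circ$.
\end{proof}

\subsection{Restriction to the fixed subspace}

For a system $\cA$, put
\[
L_i\cA=\Tor_i^{\cO_A}(\cA,\cO_{A^T}).
\]
This is again a system, because $A\to A'$ and $M\to M'$ are flat and
$f^{-1}(A'^T)=A^T$. On a model it is the Koszul homology of $\cA$ with
respect to the moving coordinates $x$ of $A$. In particular, it vanishes
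when $i$ exceeds the rank of $N_0$.

\begin{prop}\label{self}
For $\cA\in\sS$, the systems $L_i\cA$ are unipotent. The resulting
$\bQ[t,t^{-1}]$-linear map
\[
\rho\colon K_0(\sS)\longrightarrow K_0(\sU),\qquad
\rho[\cA]=\sum_i(-1)^i[L_i\cA],
\]
satisfies $\gamma_F\rho[\cA]=e(N_0)\,\gamma_F[\cA]$ for $\cA\in\sS_F$.
\end{prop}

\begin{proof}
First let $\cA\in\sS_F$. Since $x$ acts by zero, $L_i\cA$ equals
$\wedge^iN_0^\vee\otimes\cA$ on each model, with the pullback isomorphisms
twisted by $\wedge^ia$. Filter it by the images of
$(N')^{\otimes j}\otimes\wedge^{i-j}N_0^\vee\otimes\cA$. By \eqref{unip},
$\wedge^ia$ preserves this filtration and acts trivially on its quotients.
So $L_i\cA$ has the same quotients as the untwisted system
$\wedge^iN_0^\vee\otimes\cA$, which is rigid. This proves unipotence and the
formula for $\cA\in\sS_F$.

Now let $\cA\in\sS$. Each $L_i(\cA/I^n\cA)$ is unipotent, by the first claim
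of Proposition~\ref{conc} and the long exact sequence of Tor. It suffices to
show that $L_i\cA\to L_i(\cA/I^n\cA)$ is injective for large $n$. On a
model, let $\cB\subset\cZ\subset\cP$ be the boundaries, cycles and chains of
degree $i$ in the Koszul complex of $x$ on $\cA$. As $x$ generates $I$, we
have $I\cZ\subset\cB$. By Artin-Rees, $\cZ\cap I^n\cP\subset\cB$ for large
$n$. Hence $\cZ\cap(\cB+I^n\cP)=\cB$, which is the injectivity required.
\end{proof}

The structure sheaves of the cones $C_{F_U/A^T}\subset C|_{F_U}$ form a
system, denoted by $\cO_{C_F}$. The next computation is the heart of the
proof.

\begin{prop}\label{cone}
We have $\rho[\cO_\fc]=[\cO_{C_F}]$ and
$\gamma_F[\cO_{C_F}]=e(N_1)\,[\cO_{F,\loc}^\vir]$.
\end{prop}

\begin{proof}
Let $\cP_i=L_i\cO_M$, and let $\cQ_i\subset\cP_i$ be its $u$-power torsion.
Since $\cO_M[u^{-1}]=\cO_A[u^{\pm1}]$ is flat over $\cO_A$, we have
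$\cP_i=\cQ_i$ for $i>0$. The quotient $\cP_0/\cQ_0$ is the image of $\cO_M$
in $\cO_{A^T}[u^{\pm1}]$, namely $\cO_{A^T}[u,u^{-1}\bar J]$. It has no
$u$-torsion, and its reduction modulo $u$ is $\cO_{C_F}$. Together with the
Tor sequence of $0\to\cO_M\xrightarrow{u}\cO_M\to\cO_\fc\to0$, this gives
exact sequences of systems
\begin{gather*}
0\to\cQ_0/u\cQ_0\to L_0\cO_\fc\to\cO_{C_F}\to0,\\
0\to\cQ_i/u\cQ_i\to L_i\cO_\fc\to\ker(u|_{\cQ_{i-1}})\to0\qquad(i>0).
\end{gather*}
All their terms are unipotent by Proposition~\ref{self}. So is $\cQ_i$,
since its $u$-adic filtration is finite and each step is a quotient of
$\cQ_i/u\cQ_i$. The kernel and cokernel of $u\colon\cQ_i\to\cQ_i$ therefore
have the same class in $K_0(\sU)$. They cancel in the alternating sum,
leaving $\rho[\cO_\fc]=[\cO_{C_F}]$.

Let $\cG$ be a quotient in the $w$-adic filtration of $\cO_{C_F}$. It is
rigid, and it is a sheaf on the first summand of
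$V|_{F_U}=V|_{F_U}^\fix\oplus N_1$. The invariant cosection vanishes on
$N_1$. So the complex \eqref{koszul} of $\cG$ is its complex in the chart
$V|_{F_U}^\fix$ of $F$, tensored with $\wedge^\bullet N_1^\vee$ with zero
differential. Morphisms of models are the identity on $N_1$, so this
decomposition glues. Summing over the quotients $\cG$ and using
\S\ref{fixed} gives the second identity.
\end{proof}

\subsection{The localization formula}

\begin{thm}[Virtual torus localization]\label{main}
Let $X$ be a separated Deligne-Mumford stack of finite type over $\bC$ with
a $T$-action and a $T$-equivariant almost perfect obstruction theory
satisfying Assumption~\ref{assum}. Then
\[
[\cO_X^\vir]=\iota_*\frac{[\cO_F^\vir]}{e(N^\vir)}
\ \in K_0^T(X)\otimes_{\bQ[t,t^{-1}]}\bQ(t).
\]
More generally, for every invariant cosection $\sigma\colon\Ob_X\to\cO_X$,
\[
[\cO_{X,\loc}^\vir]=\iota_*\frac{[\cO_{F,\loc}^\vir]}{e(N^\vir)}
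\ \in K_0^T(X(\sigma))\otimes_{\bQ[t,t^{-1}]}\bQ(t).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{conc}, we can write $[\cO_\fc]=\sum c_j[\cA_j]$ with
$c_j\in\bQ(t)$ and $\cA_j\in\sS_F$. Put $\xi=\sum c_j\gamma_F[\cA_j]$. By
\eqref{push}, $\iota_*\xi=\gamma[\cO_\fc]=[\cO_{X,\loc}^\vir]$. By
Propositions~\ref{self} and \ref{cone},
\[
e(N_0)\,\xi=\gamma_F\rho[\cO_\fc]=\gamma_F[\cO_{C_F}]
=e(N_1)\,[\cO_{F,\loc}^\vir].
\]
This proves the second formula. The first is the case $\sigma=0$.
\end{proof}

\appendix

\section{Comparison of Cosection Localized Gysin Maps}

In \cite[\S4]{KS2}, following \cite{KL2}, the localized class is defined by
a blowup. We check that it agrees with Definition~\ref{vss}. For vector
bundles, this comparison is due to Oh and Sreedhar \cite[Theorem~3.5]{OS}.

Let $\tau\colon\tilde X\to X$ be the blowup along $X(\sigma)$, with
exceptional divisor $D$. On a chart, let
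$\tilde V=\ker(\tau^*V\to\cO(-D))$, with its proper map
$q\colon\tilde V\to V$. Given a sheaf $\cA$ on $\Ob_X$ killed by $w$, put
$\cB=q^*\cA$ and let $\eta\colon\cA\to q_*\cB$ be the adjunction map. The
terms of
\[
R_\cA=[\ker\eta]-[\coker\eta]-\sum_{i\ge1}(-1)^i[R^iq_*\cB]
\]
are supported over $X(\sigma)$, so $0^!R_\cA$ is defined in
$K_0^T(X(\sigma))$. Let $\cH_i$ be the sheaves on $\tilde X$ given by the
Koszul homology of $\cB$ on $\tilde V$. The definition in \cite{KS2} reads
\begin{equation}\label{blowup}
0^!_\sigma[\cA]=(\tau|_D)_*\sum_i(-1)^i[\cH_i\to\cH_i(D)]+0^!R_\cA,
\end{equation}
where the bracket means kernel minus cokernel. The localized virtual
structure sheaf of \cite{KS2} is the sum of these classes over the quotients
of a finite filtration of $\cO_\fc$, each of which is killed by $w$.

\begin{prop}\label{compare}
If $w\cA=0$, then $\gamma[\cA]=0^!_\sigma[\cA]$, and the pushforward of this
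class to $X$ is $0^![\cA]$.
\end{prop}

\begin{proof}
The spectral sequences below are $2$-periodic and have finite filtrations in
each degree. Morphisms of charts induce isomorphisms on them, from the
indicated pages on, so they glue by Lemma~\ref{descent}.

Regard \eqref{koszul} as the total complex of the double complex with
differentials $d_{\mathrm{Kos}}$ and $\sigma\wedge$. This gives a spectral
sequence from the Koszul homology of $\cA$ to $H^\pm(\cA)$, which proves the
second claim. For a sheaf supported over $X(\sigma)$, it shows that
$\gamma=0^!$ already in $K_0^T(X(\sigma))$. By additivity,
\[
\gamma[\cA]=\sum_{i\ge0}(-1)^i\gamma[R^iq_*\cB]+0^!R_\cA.
\]
Let $\mathcal K=\wedge^\bullet\tau^*V^\vee\otimes\cB$ be the complex
\eqref{koszul} for $\cB$. The two hypercohomology spectral sequences of
$Rq_*\mathcal K$ have second pages $H^\pm(R^iq_*\cB)$ and
$R^i\tau_*H^\pm(\mathcal K)$. Hence the sum above equals
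$(\tau|_D)_*([H^+(\mathcal K)]-[H^-(\mathcal K)])$.

Finally, $0\to\cO(D)\to\tau^*V^\vee\to\tilde V^\vee\to0$ gives an exact
sequence of periodic complexes
\[
0\to\wedge^{\bullet-1}\tilde V^\vee\otimes\cB(D)\to\mathcal K\to
\wedge^\bullet\tilde V^\vee\otimes\cB\to0.
\]
Here $\sigma$ is the image of the canonical section of $\cO(D)$. So the
outer complexes carry only the Koszul differential, and a local splitting
shows that the connecting maps are the canonical maps $\cH_i\to\cH_i(D)$.
The long exact sequence now gives the first term of \eqref{blowup}.
\end{proof}

\end{document}
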